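# A short proof of the detection boundary for sparse sinusoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Eldar and Li proved that higher criticism, applied to an oversampled periodogram, detects a sparse sum of separated sinusoids down to the optimal boundary. We give a short, self-contained proof for the same test and the same range of parameters. One Chernoff bound controls both error probabilities: the square root of the exceedance count concentrates, whatever the signal. No covariance calculation or empirical-process theory is needed. We also prove the matching lower bound from a single fractional moment of the likelihood ratio.

## 1. The theorem

Frequencies lie on the circle $\mathbb R/\mathbb Z$, and $\|x\|$ denotes the distance from $x$ to the nearest integer. A set of frequencies is *separated* if its points are at pairwise distance at least
$$\Delta=\frac{\log^2N}{N}.$$
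For each frequency $\omega$, define the unit vector
$$u_\omega=N^{-1/2}\big(e^{-2\pi i j\omega}\big)_{j=0}^{N-1}\in\mathbb C^N .$$

A standard complex normal variable $w$ has density $\pi^{-1}e^{-|w|^2}$, so $\mathbb P(|w|\ge t)=e^{-t^2}$. Let $z\in\mathbb C^N$ have independent standard complex normal entries. We observe $y$ and test
$$H_0:\ y=z\qquad\text{against}\qquad H_1:\ y=\sum_{l=1}^s b_l\,u_{\omega_l}+z,$$
where $\omega_1,\dots,\omega_s$ are unknown and separated, and $|b_1|=\dots=|b_s|=B$. The *risk* of a test is its type I error probability plus the supremum of its type II error probability over these alternatives.

**The test.** Let $L=\lfloor\log N+1\rfloor$, $q=NL$ and $G=\{m/q:0\le m<q\}$. Put
$$v_\xi=u_\xi^*y,\qquad S(t)=\#\{\xi\in G:|v_\xi|\ge t\},\qquad \mu(t)=qe^{-t^2},$$
and
$$\mathrm{HC}(t)=\frac{S(t)-\mu(t)}{\sqrt{\mu(t)\,(1-e^{-t^2})}} .$$
The *oversampled periodogram higher criticism* (OPHC) test of [4] rejects $H_0$ when
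$$\sup_{1\le t\le\sqrt{\log(N/3)}}\mathrm{HC}(t)>\log^2N .$$

**The regime.** Fix $\sigma\in(0,\tfrac12)$ and $R>0$. Let $N\to\infty$ with
$$s=N^{\sigma+o(1)},\qquad B^2=(R+o(1))\log N,$$
and define
$$\rho=\rho(\sigma)=\begin{cases}(1-\sqrt\sigma)^2,&0<\sigma\le\frac14,\\[2pt] \frac12-\sigma,&\frac14\le\sigma<\frac12.\end{cases}$$

**Theorem 1 (main theorem).** *If $R>\rho$, the risk of the OPHC test is at most $N^{-2}$ for all large $N$.*

**Theorem 2 (optimality).** *If $R<\rho$, the infimum of the risk over all tests tends to $1$. This holds even if the frequencies are restricted to multiples of $1/p$, for any sequence of integers $p=p(N)\ge N$.*

These statements contain Theorems 2.1 and 2.2 of [4]. There $N=p^{1-\gamma}$ and $s=p^{1-\alpha}$, with $0\le\gamma<1$ and $\frac{1+\gamma}2<\alpha<1$. The columns of the design matrix are $\sqrt{N/p}\;u_{k/p}$, and the nonzero coefficients have modulus $\sqrt{rp\log p/N}$. Hence $B^2=r\log p$, and
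$$\sigma=\frac{1-\alpha}{1-\gamma},\qquad R=\frac r{1-\gamma}.$$
The boundary in [4] is
$$\rho^*_\gamma(\alpha)=(1-\gamma)\rho(\sigma)=\begin{cases}(\sqrt{1-\gamma}-\sqrt{1-\alpha})^2,&\alpha\ge\frac{3+\gamma}4,\\[2pt] \alpha-\frac{1+\gamma}2,&\alpha\le\frac{3+\gamma}4.\end{cases}$$
So $R>\rho$ is exactly the condition $r>\rho_\gamma^*(\alpha)$.

## 2. Previous work and what is new

For independent Gaussian observations the boundary is due to Ingster [9], and Donoho and Jin [5] showed that higher criticism attains it. Correlated noise and incoherent designs are treated in [6] and [2]. The papers [11] and [3] give detection rates for related problems with unknown frequencies or locations.

The sharp boundary for many off-grid sinusoids is due to Cai, Eldar and Li [4]. Theirs is the only earlier proof I know. It has four parts:

1. It estimates $\mathbb Ev_\xi$ at the peaks, near the peaks and far from the peaks.
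2. It bounds $\operatorname{Var}\mathrm{HC}(t)$ by four double sums, using a normal comparison inequality proved in a supplement.
3. It solves two simultaneous inequalities between exponents, in three cases.
4. It treats the null by citing an inequality of van Zuijlen [13] for weighted empirical processes.

**The new proof.** The grid $G$ is a union of $L$ shifted Fourier grids, and the $v_\xi$ are independent within each one. This fact appears in [4], but is used only under the null. It holds for every signal, and it gives Lemma 3 below.

That lemma replaces parts 2 and 4. It also removes the need for any upper bound on $|\mathbb Ev_\xi|$, so only the peak estimate remains from part 1. In part 3, a single inequality remains. We keep from [4] the peak estimate and its use in bounding $\mathbb ES(t)$ from below, and we prove both here.

The proof gives an explicit bound on the risk. It also covers arbitrary real frequencies, an extension mentioned without proof in [4].

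For the lower bound, [4] describes a reduction to the identity design followed by the classical arguments of Ingster and others. Section 5 gives a complete argument that needs no truncation and does not assume that $N$ divides $p$.

**Sources of the tools.** Splitting a dependent sum into independent classes inside an exponential moment is the method of Hoeffding [8] and Janson [10]. The square-root form of the Chernoff bound goes back to Okamoto [12]. Comparison of Gaussian models by adding noise is standard and is used in [6]. The fractional-moment estimate (7) is borrowed from channel resolvability; see Hayashi [7] and Yu and Tan [14]. The contribution here is their combination. None of the cited results is assumed.

## 3. Two lemmas

Throughout, $N$ is large, and all estimates are uniform over the alternatives.

We have $u_\xi^*u_\omega=D(\xi-\omega)$, where $D(x)=N^{-1}\sum_{j=0}^{N-1}e^{2\pi ijx}$. Summing the geometric series shows that $D(k/N)=0$ for $0<k<N$. Moreover,
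$$|D(x)|\le\frac1{N|\sin\pi x|}\le\frac1{2N\|x\|},\qquad |D(x)-1|\le\pi N\|x\|. \tag{1}$$
The last bound follows by averaging $|e^{2\pi ijx}-1|\le2\pi j\|x\|$.

**Lemma 3 (concentration).** *Let $y$ be any deterministic vector plus $z$. For all $t\ge0$ and $h>0$,*
$$\mathbb P\Big(\big|\sqrt{S(t)}-\sqrt{\mathbb ES(t)}\big|>h\Big)\le2e^{-h^2/L}.$$
*For $h=2L$, the right side is at most $2N^{-4}$.*

*Proof.* Write $S=S(t)$ and $M=\mathbb ES>0$. Split $G$ into the $L$ cosets of $\{0,\frac1N,\dots,\frac{N-1}N\}$, and write $S=S_1+\dots+S_L$ accordingly. Within a coset the vectors $u_\xi$ are orthonormal, so the variables $v_\xi$ are independent. Thus each $S_c$ is a sum of independent indicators. By $1+x\le e^x$, for every real $\lambda$,
$$\mathbb Ee^{\lambda S_c}\le\exp\big((e^\lambda-1)\mathbb ES_c\big).$$
Hölder's inequality now gives
$$\mathbb Ee^{\lambda S/L}\le\prod_{c=1}^L\big(\mathbb Ee^{\lambda S_c}\big)^{1/L}\le e^{(e^\lambda-1)M/L}.$$
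For $k>0$, choose $e^\lambda=\sqrt{k/M}$. By Markov's inequality and $-\lambda\le e^{-\lambda}-1$,
$$\mathbb P(\lambda S\ge\lambda k)\le\exp\frac{(e^\lambda-1)M+(e^{-\lambda}-1)k}{L}=e^{-(\sqrt k-\sqrt M)^2/L}.$$
Take $\sqrt k=\sqrt M+h$ for the upper tail. The lower tail event is empty unless $\sqrt M>h$, in which case take $\sqrt k=\sqrt M-h$. ∎

**Lemma 4 (leakage).** *If $\Omega$ is separated, $\omega\in\Omega$ and $\|\xi-\omega\|\le\Delta/2$, then*
$$\sum_{\omega'\in\Omega\setminus\{\omega\}}|D(\xi-\omega')|\le\frac4{\log N}.$$

*Proof.* On each half-circle starting at $\omega$, the $k$-th further point of $\Omega$ is at distance at least $k\Delta$ from $\omega$, hence at least $k\Delta/2$ from $\xi$. By (1), the sum is at most
$$2\sum_{k=1}^N\frac1{Nk\Delta}\le\frac{2(1+\log N)}{\log^2N}\le\frac4{\log N}.\qquad∎$$

## 4. Proof of Theorem 1

### The null

Here $\mathbb ES(t)=\mu(t)$. For $j=1,\dots,q$, define $t_j\ge0$ by $\mu(t_j)=j$. By Lemma 3, with probability at least $1-2qN^{-4}$, we have $\sqrt{S(t_j)}\le\sqrt j+2L$ for every $j$.

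On this event, take any $t\ge0$ and let $j=\lceil\mu(t)\rceil$. Since $t_j\le t$,
$$\sqrt{S(t)}\le\sqrt{S(t_j)}\le\sqrt{\mu(t)}+3L .$$
In the range of the test, $\mu(t)\ge L$ and $1-e^{-t^2}\ge\frac12$. So, throughout that range,
$$\mathrm{HC}(t)\le\sqrt2\Big(6L+\frac{9L^2}{\sqrt{\mu(t)}}\Big)\le22L^{3/2}<\log^2N. \tag{2}$$
The type I error probability is therefore at most $2qN^{-4}$.

### The alternative

**Step 1: the peaks.** Let $\xi_l\in G$ be a grid point nearest to $\omega_l$. Then $\|\xi_l-\omega_l\|\le1/(2q)<\Delta/2$, so the $s$ points $\xi_l$ are distinct. Since $\mathbb Ev_\xi=\sum_kb_kD(\xi-\omega_k)$, the bounds (1) and Lemma 4 give
$$|\mathbb Ev_{\xi_l}|\ge B\Big(1-\frac\pi{2L}-\frac4{\log N}\Big)\ge B-1. \tag{3}$$
The last step uses $B=O(\sqrt{\log N})$.

**Step 2: the expected count.** By rotation invariance, $|v_\xi|$ has the law of $|\theta+w|$, where $\theta=|\mathbb Ev_\xi|$ and $w$ is standard complex normal. The density of $w$ is radially decreasing. So among sets of a given area, the disc centred at $0$ has the largest mass (compare [1]). Hence
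$$\mathbb P(|v_\xi|\ge t)\ge e^{-t^2}\quad\text{for every }\xi .$$

At a peak we have $\theta\ge B-1$. On the unit disc centred at the real number $(t-B)_++2$, we then have $|\theta+w|\ge t$ and $|w|\le(t-B)_++3$. This disc has area $\pi$, so
$$\mathbb P(|v_{\xi_l}|\ge t)\ge e^{-((t-B)_++3)^2}.$$
Summing over $G$,
$$\mathbb ES(t)-\mu(t)\ge s\,e^{-((t-B)_++3)^2}-s\,e^{-t^2}. \tag{4}$$

**Step 3: the choice of $t$.** There is a fixed $x\in(0,1)$ such that
$$\delta:=\sigma-(x-\sqrt R)_+^2-\frac{1-x^2}2>0. \tag{5}$$
To see this, let $x_0=\min(1,2\sqrt\rho)$. Then $x_0>\sqrt\rho$, and the definition of $\rho$ gives
$$\sigma-(x_0-\sqrt\rho)^2-\frac{1-x_0^2}2=0 .$$
Since $R>\rho$, inequality (5) holds at $x_0$. By continuity it also holds slightly below $x_0$.

Set $t=x\sqrt{\log N}$, which lies in the range of the test, and write $\mu=\mu(t)=LN^{1-x^2}$. Since $s\le\sqrt q$, we have $se^{-t^2}\le\sqrt\mu$. Thus (4) yields
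$$\frac{\mathbb ES(t)-\mu}{\sqrt\mu}\ge N^{\delta+o(1)}-1. \tag{6}$$

**Step 4: conclusion.** Let $H=\log^2N+2L$. The right side of (6) exceeds $3H^2$. As $\mu\ge1$ and $H\ge1$,
$$\mathbb ES(t)\ge\mu+3H^2\sqrt\mu\ge(\sqrt\mu+H)^2 .$$
By Lemma 3, $\sqrt{S(t)}\ge\sqrt\mu+\log^2N$ with probability at least $1-2N^{-4}$. On that event, squaring gives $\mathrm{HC}(t)\ge2\log^2N$, and the test rejects.

The risk is therefore at most $2(q+1)N^{-4}\le N^{-2}$. ∎

## 5. Proof of Theorem 2

The test that never rejects has risk $1$. It remains to show that every test has risk at least $1-o(1)$.

**Step 1: a prior.** Let $d=\lceil p\Delta\rceil$, $K=\lfloor p/(ds)\rfloor$ and $n=sK$. Since $p\ge N$, we have $\Delta\le d/p\le2\Delta$. Hence $K=N^{1-\sigma+o(1)}$, and the frequencies $kd/p$ for $1\le k\le n$ are separated. Let $A$ be the $N\times n$ matrix with columns $u_{kd/p}$.

Split $\{1,\dots,n\}$ into $s$ consecutive blocks of size $K$. Form a set $J$ by choosing one index uniformly from each block, independently. Every value of $BA\mathbf 1_J$ is an admissible signal.

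**Step 2: reduction to independent coordinates.** By Lemma 4 with $\xi=\omega$, the absolute row sums of $A^*A$ are at most $\kappa^2:=1+4/\log N$. The same bound holds for its eigenvalues, so $F=A/\kappa$ is a contraction.

Put $a=\kappa B$, so that $a^2=(R+o(1))\log N$. Consider testing
$$Y=Z\qquad\text{against}\qquad Y=a\mathbf 1_J+Z,$$
where $Z$ is standard complex normal in $\mathbb C^n$. Given $Y$ and an independent standard complex normal vector $z'\in\mathbb C^N$, form
$$y=FY+(I-FF^*)^{1/2}z'.$$
This vector has the law of $z$ in the first case and of $BA\mathbf 1_J+z$ in the second. So any test based on $y$ gives a randomized test $\psi(Y)\in[0,1]$ with the same error probabilities.

From now on, expectations are taken under $Y=Z$. Let $\Lambda$ be the likelihood ratio of $Y$, averaged over $J$. The risk of the original test is at least
$$\mathbb E\big[\psi+(1-\psi)\Lambda\big]\ge\mathbb E\min(1,\Lambda).$$
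It therefore suffices to prove that $\Lambda\to1$ in probability.

**Step 3: a fractional moment.** The variable $\Lambda$ is a product of $s$ independent copies of
$$\Lambda_1=\frac1K\sum_{k=1}^K\ell_k,\qquad \ell_k=e^{2a\operatorname{Re}Z_k-a^2}.$$
Since $\operatorname{Re}Z_k\sim\mathcal N(0,\frac12)$, we have $\mathbb E\ell_k=1$ and $\mathbb E\ell_k^{1+\varepsilon}=e^{\varepsilon(1+\varepsilon)a^2}$.

Write $\Lambda_1=\ell_1/K+W$. Then $W\ge0$ is independent of $\ell_1$, and $\mathbb EW\le1$. For $0<\varepsilon\le1$, use in turn symmetry, subadditivity of $x^\varepsilon$, and Jensen's inequality:
$$\mathbb E\Lambda_1^{1+\varepsilon}=\mathbb E[\ell_1\Lambda_1^\varepsilon]\le K^{-\varepsilon}\,\mathbb E\ell_1^{1+\varepsilon}+\mathbb EW^\varepsilon\le K^{-\varepsilon}e^{\varepsilon(1+\varepsilon)a^2}+1. \tag{7}$$

Choose $\varepsilon=\min\big(1,\frac{\sqrt\sigma}{1-\sqrt\sigma}\big)$. Then
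$$\varepsilon(1-\sigma)-\sigma=\varepsilon(1+\varepsilon)\rho,$$
because both sides equal $\sqrt\sigma$ when $\sigma\le\frac14$, and both equal $1-2\sigma$ when $\sigma\ge\frac14$. By (7) and $R<\rho$,
$$0\le\log\mathbb E\Lambda^{1+\varepsilon}\le sK^{-\varepsilon}e^{\varepsilon(1+\varepsilon)a^2}=N^{\varepsilon(1+\varepsilon)(R-\rho)+o(1)}\longrightarrow0 .$$

Finally, let $g(x)=x^{1+\varepsilon}-1-(1+\varepsilon)(x-1)$ for $x\ge0$. This function is strictly convex with minimum $g(1)=0$, so it is bounded away from $0$ outside every neighbourhood of $1$. Since $\mathbb E\Lambda=1$, we have $\mathbb Eg(\Lambda)=\mathbb E\Lambda^{1+\varepsilon}-1\to0$. Markov's inequality gives $\Lambda\to1$ in probability. ∎

## 6. A wider range of thresholds

The simulations in [4] maximize over $\sqrt{\log2}\le t\le\sqrt{\log q}$, a wider range than the theorem there covers. With this range, the risk still tends to $0$ when $R>\rho$.

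Enlarging the range can only increase the power. Under the null, (2) covers every $t$ in the wider range with $\mu(t)\ge L$. For the remaining $t$ we have $1\le\mu(t)<L$, so $\mathrm{HC}(t)\le\sqrt2\,S(t_L)$. Since $\mathbb ES(t_L)=L$, Markov's inequality shows that this bound exceeds $\log^2N$ with probability at most $\sqrt2L/\log^2N\to0$.
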